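\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\rd{\bR^d}
\def\cH{\mathcal{H}}
\def\cS{\mathcal{S}}
\def\cG{\mathcal{G}}
\def\FM{\mathcal{F}\mathcal{M}}
\def\Fr{\mathrm{Fr}}
\def\Sjo{M^{\infty,1}}
\def\Cb{C^\infty_{\mathrm{b}}}
\def\Cc{C^\infty_{\mathrm{c}}}
\def\Hc{\cH_{\mathrm{c}}}
\def\lan{\langle}
\def\ran{\rangle}
\def\veps{\varepsilon}
\def\vp{\varphi}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

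\begin{document}

\title[Fresnel integrability of Feynman path integrals]{The sharp growth condition for the Fresnel integrability of Feynman path integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A longstanding problem in the theory of infinite dimensional Fresnel integrals is to decide for which potentials they realize Feynman's formula for the Schr\"odinger equation. We show that the threshold is quadratic growth. The formula holds for all times, along every sequence of finite dimensional approximations, whenever the second derivatives of the potential belong to the Sj\"ostrand class $\Sjo$. Conversely, if a continuous potential is bounded below and a single one of its path integrals exists and is not zero, then it grows at most quadratically in the mean. In particular, a polynomial bounded below is admissible if and only if its degree is at most two. For the quartic oscillator the finite dimensional integrals can be made to converge to any complex number, and the formula fails for the Coulomb potential too. For polynomial potentials the correct solution is recovered if the regularization is removed after the limit in the dimension. The positive results rest on a dimension-free wave packet estimate, obtained from the functional Santal\'o inequality.
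\end{abstract}
\maketitle

\section{Introduction}

\subsection{The problem of the admissible potentials}
According to Feynman \cite{feyn}, the solution of the Schr\"odinger equation
\begin{equation}\label{eq-schr}
i\hbar\partial_t\psi=-\frac{\hbar^2}{2}\Delta\psi+V\psi,\qquad \psi(0,\cdot)=\psi_0,
\end{equation}
is an oscillatory integral over paths, with the classical action as phase. The theory of \textit{infinite dimensional Fresnel integrals} takes this prescription literally. If $\cH$ is the Cameron--Martin space of paths $\gamma\colon[0,t]\to\rd$ with $\gamma(0)=0$ and $\|\gamma\|^2=\int_0^t|\dot\gamma|^2ds<\infty$, then \textit{Feynman's formula} is the statement that
\begin{equation}\label{eq-feyn}
\psi(t,x)=\widetilde{\int_{\cH}}e^{\frac{i}{2\hbar}\|\gamma\|^2}f(\gamma)\,d\gamma,
\end{equation}
where
\begin{equation}\label{eq-f}
f(\gamma)=\exp\Big(-\frac i\hbar\int_0^tV(x+\gamma(s))ds\Big)\psi_0(x+\gamma(t)).
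\end{equation}
Following Elworthy--Truman \cite{ELT} and Albeverio--Brze\'zniak \cite{AlBr}, the integral in \eqref{eq-feyn} is the limit of normalized oscillatory integrals over finite dimensional subspaces that exhaust $\cH$. The function $f$ is \textit{Fresnel integrable} if this limit exists and is the same for all exhaustions.

For which potentials does \eqref{eq-feyn} hold? The classical answer goes back to It\^o \cite{ito} and to Albeverio and H{\o}egh-Krohn \cite{AlHKMa}, and was established for the above definition in \cite{AlBr,ELT}. It covers sums of a quadratic polynomial and an element of $\FM(\rd)$, the algebra of Fourier transforms of finite measures. This leaves out a smooth step, a linearly confining potential, the quartic oscillator and the hydrogen atom. Albeverio and Mazzucchi \cite{AlMa} constructed the oscillatory integral for quartic potentials of the \textit{inverted} sign, such as $-|x|^4$, while the confining sign is reached only by analytic continuation in the coupling constant; see also \cite{mazz_inv,mazz_book}. More recently, Mazzucchi, Nicola and Trapasso \cite{MNT} proved that the Sj\"ostrand class $\Sjo(\bR^n)$ consists of Fresnel integrable functions. They computed the norm of the Fresnel functional for Gaussian windows, and used it to construct extensions to $\bR^\infty$ along the coordinate subspaces.

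Much more is known for time slicing schemes, where each approximation is a product of short time operators. Convergence has been proved for smooth potentials of at most quadratic growth \cite{fuji}, at lower regularity \cite{nic,NT_cmp,NT_book}, and in $L^2$ for potentials of polynomial growth \cite{ichi}. A general subspace of $\cH$ has no such product structure, so these methods do not apply to \eqref{eq-feyn}.

The purpose of this paper is to determine the growth of the potential that is compatible with \eqref{eq-feyn}.

\subsection{Potentials of at most quadratic growth}
Our first main result is Theorem \ref{thm-suff}. It states that \eqref{eq-feyn} holds for all $t>0$ and $x\in\rd$, provided that $V$ is real,
\begin{equation}\label{eq-hess}
\partial^\alpha V\in\Sjo(\rd)\qquad\text{for }|\alpha|=2,
\end{equation}
and $\psi_0$ belongs to the Feichtinger algebra $M^1(\rd)\supset\cS(\rd)$. A complex perturbation in $\Sjo(\rd)$ may be added to $V$. Every smooth potential whose derivatives of order $\ge2$ are bounded satisfies \eqref{eq-hess}. The potential need not be analytic or close to a quadratic form, and there are no exceptional times.

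The proof rests on a bound for the whole integrand $e^{\frac i{2\hbar}\|\gamma\|^2}f(\gamma)$ in the modulation space $M^{1,\infty}$, uniformly with respect to the subspace. We use chirped Gaussian windows governed by a Hilbert--Schmidt operator; both features are suggested by \cite{MNT}. For each wave packet we shift the contour of integration by the best imaginary path of supremum norm at most one. This optimization is a Legendre transform, and the functional Santal\'o inequality integrates the resulting bound with no loss in the dimension. The non-quadratic part of the action is then absorbed by a change of variables built on Newton's equation.

\subsection{Superquadratic and singular potentials}
The second main result, Theorem \ref{thm-nec}, is a converse. Let $V$ be continuous and bounded below by $-C(1+|x|^2)$. If $f$ is Fresnel integrable with non-zero integral for just one choice of $t$, $x$ and $\psi_0$, then
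\begin{equation}\label{eq-mean}
\sup_{|\omega|=1}\frac1R\int_{-R}^R|V(x+r\omega)|\,dr=O(R^2),\qquad R\to\infty.
\end{equation}
For polynomials bounded below, and for positive potentials of symbol type, it follows that \textit{Feynman's formula holds if and only if the potential grows at most quadratically}. The same method rules out the Coulomb potential.

The obstruction comes from large and very short excursions of the path. In a superquadratic potential they produce spurious critical points of the restricted action, and their effect can be amplified by repetition. To detect them without any smoothness of $V$ we use a localized form of the identity that expresses the winding number of a unimodular function through its Fourier coefficients (see \cite{brezis}).

For anharmonic oscillators such as $V(x)=|x|^4$ we obtain an analogue of Riemann's rearrangement theorem. All the finite dimensional integrals exist and, unless they vanish by symmetry, every complex number is their limit along some exhaustion. A dependence on the exhaustion was previously observed for magnetic fields, where it has a different origin and is removed by a counterterm \cite{AlCaMa}. Here the remedy is to change the order of the limits. If a damping factor such as $\exp(-\veps\int_0^t|x+\gamma|^4ds)$ is kept while the dimension tends to infinity, the integrand is Fresnel integrable, and its integral tends to $\psi(t,x)$ as $\veps\downarrow0$.

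\subsection*{Summary of the main results}
\begin{enumerate}
\item Theorem \ref{thm-suff} proves Feynman's formula under condition \eqref{eq-hess}. The underlying dimension-free estimate is Proposition \ref{prop-key}.
\item Theorem \ref{thm-nec} proves the necessity of \eqref{eq-mean}, and Corollary \ref{cor-iff} gives the resulting characterization. Theorem \ref{thm-coul} deals with the Coulomb potential.
\item Theorem \ref{thm-any} describes all the possible limits for anharmonic oscillators.
\item Theorem \ref{thm-damp} gives a path integral representation, independent of the exhaustion, for every polynomial potential bounded below.
\end{enumerate}

These results are sharp with respect to growth. We do not determine the optimal local regularity of $V$, and the negative results do not exclude convergence along particular exhaustions.

\section{Preliminary materials}

\subsection{Notation}
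We write $\lan y\ran=(1+|y|^2)^{1/2}$, $z^2=z_1^2+\dots+z_d^2$ for $z\in\bC^d$, and
\[
\Sigma\coloneqq\{z\in\bC^d:|\im z|\le1\}.
\]
The notation $A\lesssim B$ stands for $A\le CB$. Constants may depend on $d$ and $t$. Unless a subspace of $\cH$ has been fixed, they never depend on the subspace of integration.

Replacing $V(y)$, $\psi_0(y)$ and $x$ by $\hbar^{-1}V(\sqrt\hbar y)$, $\psi_0(\sqrt\hbar y)$ and $x/\sqrt\hbar$ reduces \eqref{eq-schr} and \eqref{eq-feyn} to the case $\hbar=1$, and preserves all our hypotheses. \textit{We set $\hbar=1$ from now on.}

For a Borel function $h$ on a Euclidean space $E$, we set
\[
\int_E^{o}h(y)\,dy\coloneqq\lim_{\veps\downarrow0}\int_Eh(y)\vp(\veps y)\,dy
\]
whenever the integrals and the limit exist for every $\vp\in\cS(E)$ with $\vp(0)=1$, and the limit does not depend on $\vp$.

\subsection{Fresnel integrals on the Cameron--Martin space}
The inner product of $\cH$ is denoted by $(\cdot,\cdot)$ and the supremum norm by $\|\cdot\|_\infty$, so that $\|\gamma\|_\infty\le\sqrt t\|\gamma\|$. For $0\le s\le t$ define $K_s\colon\rd\to\cH$ by $(K_s\lambda)(r)=\min(r,s)\lambda$. Then
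\[
(K_s\lambda,\gamma)=\lambda\cdot\gamma(s),\qquad\|K_s\lambda\|=\sqrt s\,|\lambda|.
\]
In the sequel $E$ denotes a finite dimensional subspace of $\cH$, and $P_E$ the orthogonal projection onto it. For $F\colon\cH\to\bC$ we set
\[
I_E(F)\coloneqq(2\pi i)^{-\dim E/2}\int_E^oe^{\frac i2\|\gamma\|^2}F(\gamma)\,d\gamma,\qquad I_{\{0\}}(F)\coloneqq F(0).
\]
An \textit{exhaustion} is an increasing sequence $(E_n)$ of finite dimensional subspaces with dense union.

\begin{definition}\label{def-fr}
We say that $F$ is Fresnel integrable, and write $F\in\Fr(\cH)$, if there is $I(F)\in\bC$ such that, for every exhaustion, $I_{E_n}(F)$ exists for all large $n$ and converges to $I(F)$.
\end{definition}

The right-hand side of \eqref{eq-feyn} is $I(f)$. The letter $f$ always denotes the function \eqref{eq-f}. If $V$ is singular, we put $f(\gamma)=0$ when $\int_0^t|V(x+\gamma)|ds=\infty$.

\begin{remark}
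It makes no difference to require $\dim E_n=n$, since every exhaustion can be refined to one of this kind. Finitely many $n$ must be discarded already for the harmonic oscillator at large times, because its action vanishes identically on some lines when $x=0$. Allowing this can only strengthen the negative results.
\end{remark}

We measure the quality of a subspace by
\[
\tau(E)\coloneqq\sup_{0\le s\le t}\|(1-P_E)K_s\|.
\]
Since $s\mapsto K_s$ is continuous, $\tau(E_n)\to0$ whenever $P_{E_n}\to1$ strongly.

We will use the classical theorem in the following form \cite{AlBr,AlHKMa,ELT}.

\begin{proposition}\label{prop-class}
Let $V\in\FM(\rd)$, possibly complex valued, and $\psi_0\in\FM(\rd)\cap L^2(\rd)$. Then $\psi(t,\cdot)$ is continuous, and $I_{E_n}(f)\to\psi(t,x)$ uniformly in $x$ whenever $P_{E_n}\to1$ strongly.
\end{proposition}

Indeed, write $V(y)=\int e^{i\xi\cdot y}d\mu_V(\xi)$ and $\psi_0(y)=\int e^{i\xi\cdot y}d\mu_0(\xi)$. With $s_0=t$, the Parseval formula gives
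\[
I_E(f)=\sum_{l\ge0}\frac{(-i)^l}{l!}\int e^{ix\cdot\sum_{j=0}^l\xi_j-\frac i2\|P_E\sum_{j=0}^lK_{s_j}\xi_j\|^2}d\mu_0(\xi_0)\prod_{j=1}^ld\mu_V(\xi_j)\,ds_j,
\]
which tends to the Dyson series for $\psi(t,x)$ by dominated convergence.

\subsection{Modulation spaces}
We refer to \cite{gro} for the following facts. The Gabor transform of $h\in\cS'(\rd)$ with window $g\in\cS(\rd)\setminus\{0\}$ is
\[
\cG_gh(q,\xi)=\int_{\rd} h(y)\overline{g(y-q)}e^{-i\xi\cdot y}dy.
\]
The spaces $M^1$, $\Sjo$ and $M^{1,\infty}$ are defined by the finiteness of
\[
\iint|\cG_gh|\,dqd\xi,\qquad\int\sup_q|\cG_gh|\,d\xi,\qquad\sup_\xi\int|\cG_gh|\,dq,
\]
respectively. The Sj\"ostrand class $\Sjo$ \cite{sjo} consists of bounded continuous functions. It contains $\FM$ and the space $\Cb$ of smooth functions bounded with all their derivatives. Moreover $L^1*\Sjo\subset\Sjo$ and $\cS\cdot\Sjo\subset M^1\subset\FM\cap L^2$.

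From now on $g(z)=e^{-z^2/2}$. If $\psi_0\in M^1$, the inversion formula for the Gabor transform reads
\begin{equation}\label{eq-dec-psi}
\psi_0(y)=\iint c(q,\xi)e^{i\xi\cdot y}g(y-q)\,dqd\xi,\qquad\|c\|_{L^1}\lesssim\|\psi_0\|_{M^1}.
\end{equation}
If $V_1\in\Sjo$, we perform the integration in $q$ in the same formula and obtain
\begin{equation}\label{eq-dec-V}
V_1(y)=\int e^{i\xi\cdot y}b_\xi(y)\,h_1(\xi)\,d\xi.
\end{equation}
Here $h_1(\xi)=C\sup_q|\cG_gV_1(q,\xi)|$ is integrable, $b_\xi$ is entire, and $|b_\xi|\le1$ on $\Sigma$.

\subsection{Convexity, Gaussian measures and semigroups}
We collect the other results that will be used without proof.

The \textit{functional Santal\'o inequality} is due to Ball \cite{ball}; see also \cite{AKM,lehec}. If $F_1,F_2\ge0$ are even measurable functions on $\bR^n$ with $F_1(p)F_2(\eta)\le e^{-p\cdot\eta}$ for all $p,\eta$, then
\begin{equation}\label{eq-sant}
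\int F_1\,dp\int F_2\,d\eta\le(2\pi)^n.
\end{equation}

Let $X,Y$ be centred Gaussian vectors in a separable Banach space. Then $\|X\|$ has all exponential moments (Fernique's theorem), and $\mathbb P(\|X\|\le r)>0$ for all $r>0$. If $\mathbb E\,\phi(Y)^2\le\mathbb E\,\phi(X)^2$ for all continuous linear functionals $\phi$, then $\mathbb P(\|Y\|\le r)\ge\mathbb P(\|X\|\le r)$ for all $r$ (Anderson's inequality). See \cite[Chapters 2 and 3]{bog}.

If $V$ is real, continuous and $V\ge-C\lan y\ran^2$, then $-\frac12\Delta+V$ is essentially self-adjoint on $\Cc(\rd)$ \cite[Theorem X.38 and its corollary]{RS}. This defines the solution of \eqref{eq-schr}, also after a bounded perturbation. Finally, suppose that $A_j$ and $A$ generate strongly continuous semigroups with a common bound $e^{ct}$, and that $A_j\vp\to A\vp$ on a core of $A$. Then $e^{tA_j}\to e^{tA}$ strongly, by the \textit{Trotter--Kato theorem} \cite[Theorem III.4.8]{EN}.

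\section{Dimension-free estimates for wave packets}\label{sec-wp}

Consider the orthonormal basis of $\cH$ given by
\[
e_{j,k}(s)=\sqrt{2/t}\,\frac{\sin(\nu_js)}{\nu_j}\,\mathbf e_k,\qquad\nu_j=\Big(j-\frac12\Big)\frac\pi t,\quad j\ge1,\quad1\le k\le d,
\]
where $(\mathbf e_k)$ is the standard basis of $\rd$. Define $Qe_{j,k}=j^{-3/4}e_{j,k}$. Given $E\ne\{0\}$, let $Q_E=P_EQ|_E$, so that $0<Q_E\le1$. Let $\mu_E$ be the centred Gaussian measure on $E$ with covariance $Q_E^{-1}$. The exponent $3/4$ is large enough for $Q$ to be Hilbert--Schmidt, and small enough for the typical paths of $\mu_E$ to stay bounded.

\begin{lemma}\label{lem-gauss}
There are $c_0,R_0,C>0$, and $C_L>0$ for each $L>0$, such that for every $E$
\[
\det(1+Q_E^2)\le C,\qquad\int_Ee^{L\|w\|_\infty}d\mu_E(w)\le C_L,\qquad\mu_E(B_E)\ge c_0,
\]
where $B_E\coloneqq\{\eta\in E:\|\eta\|_\infty\le1/2,\ \|Q_E\eta\|_\infty\le R_0\}$.
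\end{lemma}

\begin{proof}
The first bound follows from $\log\det(1+Q_E^2)\le\operatorname{tr}Q_E^2\le\operatorname{tr}Q^2<\infty$.

Let $X=\sum j^{3/8}X_{j,k}e_{j,k}$, with independent standard Gaussian variables $X_{j,k}$. Since
\[
\mathbb E|X(s)-X(s')|^2\lesssim\sum_jj^{-5/4}\min(1,j^2|s-s'|^2)\lesssim|s-s'|^{1/4},
\]
Kolmogorov's criterion shows that $X$ defines a Gaussian vector in $C([0,t];\rd)$. Let $\phi$ be a continuous linear functional on this space, and let $w$ have law $\mu_E$. By the Cauchy--Schwarz inequality,
\[
\mathbb E\,\phi(w)^2=\sup\{\phi(\eta)^2:\eta\in E,\ (Q\eta,\eta)\le1\}\le\sum j^{3/4}\phi(e_{j,k})^2=\mathbb E\,\phi(X)^2.
\]
The same bound holds for $Q_Ew$, whose covariance is $Q_E\le Q_E^{-1}$. By Anderson's inequality, $\|w\|_\infty$ and $\|Q_Ew\|_\infty$ are both stochastically dominated by $\|X\|_\infty$. This gives the second bound. For the third, let $2c_0=\mathbb P(\|X\|_\infty\le1/2)$ and choose $R_0$ with $\mathbb P(\|X\|_\infty>R_0)\le c_0$.
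\end{proof}

Let $n=\dim E$, and consider the window
\[
g_E(w)=\det\Big(\frac{Q_E+i}{2\pi}\Big)^{1/2}e^{-\frac12(Q_Ew,w)-\frac i2\|w\|^2},\qquad\int_Eg_E\,dw=1.
\]
For a polynomially bounded Borel function $F$ on $E$ we set
\[
T_EF(u)\coloneqq(2\pi i)^{-n/2}\int_Ee^{\frac i2\|y\|^2}F(y)g_E(y-u)\,dy,\qquad N_E(F)\coloneqq\int_E|T_EF(u)|\,du.
\]
After the substitution $y=u+w$ the two chirps in $w$ cancel, and we find
\begin{equation}\label{eq-T}
|T_EF(u)|=\frac{\det(1+Q_E^2)^{1/4}}{\det(2\pi Q_E)^{1/2}}\Big|\int_Ee^{i(u,w)}F(u+w)\,d\mu_E(w)\Big|.
\end{equation}
The following criterion uses the duality between $M^{1,\infty}$ and $\Sjo$ as in \cite{MNT}, with $F$ moved to the other side of the pairing.

\begin{lemma}\label{lem-exist}
If $F$ is bounded and $\sup_{\xi\in E}N_E(e^{i(\xi,\cdot)}F)<\infty$, then $I_E(F)$ exists and equals $\int_ET_EF(u)\,du$.
\end{lemma}

\begin{proof}
Here $E$ is fixed. Up to the sign of $\xi$, the function $G(u,\xi)=T_E(e^{i(\xi,\cdot)}F)(u)$ is a Gabor transform of $e^{\frac i2\|\cdot\|^2}F$. Hence it is continuous, and $|G|\le|G|*\Theta$ for a rapidly decreasing function $\Theta$ on $E\times E$ \cite[Lemma 11.3.3]{gro}. The hypothesis therefore implies that $\sup_{\|\xi\|\le1}|G(\cdot,\xi)|$ is integrable. Thus $\widetilde G(\xi)=\int G(u,\xi)du$ is bounded, and continuous at $0$.

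Write $\vp(y)=\int e^{i(\xi,y)}\check\vp(\xi)d\xi$, where $\int\check\vp=\vp(0)=1$. By Fubini's theorem,
\[
(2\pi i)^{-n/2}\int_Ee^{\frac i2\|y\|^2}F(y)\vp(\veps y)\,dy=\int_ET_E\big(F\vp(\veps\cdot)\big)(u)\,du=\int_E\check\vp(\xi)\widetilde G(\veps\xi)\,d\xi,
\]
and this tends to $\widetilde G(0)$.
\end{proof}

The majorant for $T_EF$ will be built from the function
\begin{equation}\label{eq-Gamma}
\Gamma_E(p)\coloneqq\det(2\pi Q_E)^{-1/2}\inf_{\eta\in E,\ \|\eta\|_\infty\le1}e^{-(p,\eta)+\frac12(Q_E\eta,\eta)},\qquad p\in E.
\end{equation}
Without the constraint on $\eta$ it would be a Gaussian probability density. The constraint costs only a factor independent of the dimension.

\begin{lemma}\label{lem-sant}
With $c=1/(2t)$ we have
\begin{equation}\label{eq-Gint}
\sup_E\int_E\Gamma_E(p)e^{c\|p\|_\infty}dp<\infty.
\end{equation}
Moreover, for $p\in E$, $0\le s\le t$ and $\lambda\in\rd$,
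\begin{equation}\label{eq-Glip}
\Gamma_E(p)\le e^{|\lambda|}\,\Gamma_E(p+P_EK_s\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{eq-Glip} holds because $|(P_EK_s\lambda,\eta)|=|\lambda\cdot\eta(s)|\le|\lambda|$ for every $\eta$ admissible in \eqref{eq-Gamma}.

Given $p\in E$, choose $s$ and a unit vector $\omega$ with $\omega\cdot p(s)=\|p\|_\infty$, and set $\zeta=cP_EK_s\omega$. Then $(p,\zeta)=c\|p\|_\infty$, $\|\zeta\|\le c\sqrt t$ and $\|\zeta\|_\infty\le1/2$. For $\eta\in B_E$ the path $\eta+\zeta$ is admissible in \eqref{eq-Gamma}, and
\[
(Q_E\eta,\zeta)=c\,\omega\cdot(Q_E\eta)(s)\le cR_0,\qquad(Q_E\zeta,\zeta)\le c^2t.
\]
With $C_0=e^{cR_0+c^2t/2}$ we obtain, for all $p,\eta\in E$,
\[
\Big[C_0^{-1}\det(2\pi Q_E)^{1/2}\,\Gamma_E(p)e^{c\|p\|_\infty}\Big]\Big[\mathbf 1_{B_E}(\eta)e^{-\frac12(Q_E\eta,\eta)}\Big]\le e^{-(p,\eta)}.
\]
Both factors are even, and the integral of the second is $(2\pi)^n\det(2\pi Q_E)^{-1/2}\mu_E(B_E)$. By \eqref{eq-sant}, the integral in \eqref{eq-Gint} is at most $C_0/\mu_E(B_E)\le C_0/c_0$.
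\end{proof}

\begin{lemma}\label{lem-shift}
Let $F$ be entire on $E+iE$ and polynomially bounded on $E$. Suppose that $A\colon E\to(0,\infty)$, $b\colon E\to E$ and $L>0$ satisfy
\begin{gather*}
|F(y+i\eta)|\le A(y)e^{(b(y),\eta)},\\
A(y+w)\le A(y)e^{L\|w\|_\infty},\qquad|(b(y+w)-b(y),\eta)|\le L\|w\|_\infty,
\end{gather*}
for all $y,w,\eta\in E$ with $\|\eta\|_\infty\le1$. Then
\[
|T_EF(u)|\le C\,A(u)\,\Gamma_E(u-b(u)),\qquad u\in E,
\]
where $C$ depends only on $L$, $d$ and $t$.
\end{lemma}

\begin{proof}
For $\|\eta\|_\infty\le1$ we have $|F(u+w+i\eta)|\le A(u)e^{(b(u),\eta)}e^{2L\|w\|_\infty}$. Cauchy's theorem therefore allows us to replace $w$ by $w+i\eta$ in \eqref{eq-T}. This multiplies the modulus of the Gaussian density by $e^{\frac12(Q_E\eta,\eta)}$, and that of $e^{i(u,w)}$ by $e^{-(u,\eta)}$. The integral in \eqref{eq-T} is thus bounded by
\[
A(u)\,e^{-(u-b(u),\eta)+\frac12(Q_E\eta,\eta)}\int_Ee^{2L\|w\|_\infty}d\mu_E(w).
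\]
It remains to apply Lemma \ref{lem-gauss} and to take the infimum over $\eta$.
\end{proof}

\section{Fresnel integrability for potentials of at most quadratic growth}\label{sec-suff}

\subsection{The projected equation of motion}
In this subsection $V_0$ is an entire function, real on $\rd$, whose Hessian has operator norm at most $\Lambda$ on $\Sigma$. We set
\[
W(\gamma)=\int_0^tV_0(x+\gamma(s))ds,\qquad\text{so that}\qquad\nabla W(\gamma)=\int_0^tK_s\nabla V_0(x+\gamma(s))ds.
\]
Lemma \ref{lem-shift} suggests taking the gradient of the action, $u-P_E\nabla W(u)$, as a new variable. For large $t$ this map may degenerate, because of conjugate points. We restore invertibility by recording the endpoint $u(t)$ and by allowing an impulse $\lambda$ at an early time.

\begin{lemma}\label{lem-cov}
There are $s_*\in(0,t)$ and $\tau_0,C>0$, depending only on $d,t,\Lambda$, with the following property. If $\tau(E)\le\tau_0$, the map $\Psi\colon E\times\rd\to E\times\rd$,
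\[
\Psi(u,\lambda)=\big(u-P_E\nabla W(u)+P_EK_{s_*}\lambda,\ u(t)\big),
\]
satisfies $\|z-z'\|\le C\|\Psi(z)-\Psi(z')\|$ and $|\det D\Psi(z)|\ge1/C$ for all $z,z'$.
\end{lemma}

\begin{proof}
Choose $s_*\in(0,t)$ with $\Lambda s_*^2\le1/2$. For a measurable matrix function $M(s)$ of norm at most $\Lambda$, let $B_Mu=\int_0^tK_sM(s)u(s)ds$. We first claim that, for all $u\in\cH$ and $\lambda\in\rd$,
\begin{equation}\label{eq-apriori}
\|u\|+|\lambda|\lesssim\|p\|+|u(t)|,\qquad\text{where }p=u-B_Mu+K_{s_*}\lambda.
\end{equation}
The definition of $p$ means that
\[
\dot u(s)=\dot p(s)+\int_s^tM(r)u(r)dr-\mathbf 1_{\{s<s_*\}}\lambda.
\]
Integrating backwards from $t$ and using Gronwall's lemma, we get $|u(s)|\lesssim\|p\|+|u(t)|$ on $[s_*,t]$. On $[0,s_*]$ put $y(s)=\int_0^s\int_{r'}^{s_*}M(r)u(r)\,drdr'$. Then $u-p-y$ is linear and vanishes at $0$, so
\[
u(s)=p(s)+y(s)+\frac s{s_*}\big(u(s_*)-p(s_*)-y(s_*)\big).
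\]
Since $|y|\le\frac14\sup_{[0,s_*]}|u|$, we conclude that $\|u\|_\infty\lesssim\|p\|+|u(t)|$. The same bound follows in turn for $\|B_Mu\|$, for $s_*\lambda=(p-u+B_Mu)(s_*)$, and for $\|u\|$. This proves \eqref{eq-apriori}.

Now define the linear map
\[
A_M(u,\lambda)=(u-P_EB_Mu+P_EK_{s_*}\lambda,\ u(t))
\]
on $E\times\rd$. Inserting the projections changes $p$ by at most $\tau(E)(\Lambda t^{3/2}\|u\|+|\lambda|)$. Hence \eqref{eq-apriori} gives $\|A_M^{-1}\|\lesssim1$ if $\tau_0$ is small.

The trace norm of $B_M=\int_0^tK_sM(s)K_s^*ds$ is at most $d\Lambda t^2$. The rest of $A_M-1$ has rank at most $2d$ and bounded norm. Therefore the trace norm $\|A_M-1\|_1$ is bounded, and
\[
|\det A_M^{-1}|\le\exp\|A_M^{-1}-1\|_1\le\exp\big(\|A_M^{-1}\|\,\|A_M-1\|_1\big)\lesssim1.
\]
Finally, $D\Psi(u,\lambda)=A_M$ with $M(s)=\nabla^2V_0(x+u(s))$. Similarly $\Psi(z)-\Psi(z')=A_M(z-z')$, where $M$ is the average of these Hessians along the segment from $z'$ to $z$.
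\end{proof}

\begin{proposition}\label{prop-key}
Let $\tau(E)\le\tau_0$, $k\ge0$ and $q\in\rd$. Let $a$ be entire on $E+iE$, with
\[
|a(\gamma+i\eta)|\le(1+\|\gamma\|_\infty)^ke^{-|x+\gamma(t)-q|}\qquad\text{for }\gamma,\eta\in E,\ \|\eta\|_\infty\le1.
\]
Then, for every $\xi\in\cH$,
\[
N_E\big(e^{i(\xi,\cdot)}e^{-iW}a\big)\le C\big(1+\|\xi\|+|x-q|+|\nabla V_0(x)|\big)^k,
\]
where $C$ depends only on $d,t,\Lambda,k$.
\end{proposition}

\begin{proof}
We may assume that $\xi\in E$. Since $V_0$ is real on $\rd$, Taylor's formula gives
\[
\im W(\gamma+i\eta)\le(\nabla W(\gamma),\eta)+\Lambda t/2\qquad\text{for }\|\eta\|_\infty\le1.
\]
Hence Lemma \ref{lem-shift} applies with $b=P_E\nabla W-\xi$, with $L=\max(k+1,\Lambda t)$, and with $A$ equal to $e^{\Lambda t/2}$ times the bound for $a$. Averaging \eqref{eq-Glip} over $|\lambda|\le1$, we bound the quantity to be estimated by a constant times
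\[
\int_E\int_{\rd}\Gamma_E\big(u-P_E\nabla W(u)+P_EK_{s_*}\lambda+\xi\big)(1+\|u\|_\infty)^ke^{-|x+u(t)-q|}\,d\lambda du.
\]
We use the variables $(p,r)=\Psi(u,\lambda)+(\xi,0)$. Observe that
\[
\Psi(u,\lambda)-\Psi(p,0)=(P_E\nabla W(p)-\xi,\ r-p(t)),
\]
and that $\|\nabla W(p)\|\lesssim|\nabla V_0(x)|+\|p\|_\infty$. By Lemma \ref{lem-cov},
\[
\|u\|_\infty\le\|p\|_\infty+\sqrt t\|u-p\|\lesssim\|p\|_\infty+|r|+\|\xi\|+|\nabla V_0(x)|.
\]
The same lemma shows that the change of variables is injective, with Jacobian bounded below. The integral is therefore at most a constant times
\[
\int_E\int_{\rd}\Gamma_E(p)\big(1+\|p\|_\infty+|r|+\|\xi\|+|\nabla V_0(x)|\big)^ke^{-|x+r-q|}\,drdp,
\]
and the claim follows from \eqref{eq-Gint}.
\end{proof}

\subsection{Passage to the limit}
For a function $h$ on $\rd$ or $\bC^d$ and $0\le\theta\le1$, we write $h^\theta(z)=h(z)e^{-\theta z^2}$. The term $V_2$ in the next statement is needed only in Section \ref{sec-damp}.

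\begin{proposition}\label{prop-limit}
Let $\psi_0\in M^1(\rd)$ and $V=V_0+V_1+V_2$, where:
\begin{enumerate}
\item $V_0$ is entire and real on $\rd$, with Hessian bounded on $\Sigma$;
\item $V_1\in\Sjo(\rd)$;
\item $V_2$ is zero, or a complex polynomial of degree $m\ge1$ such that $\im V_2(y)\le C-c|y|^m$ on $\rd$ for some $C,c>0$.
\end{enumerate}
For $\theta>0$ let $\psi_\theta$ solve \eqref{eq-schr} with the potential $V^\theta$. Then $I_E(f)$ exists whenever $\tau(E)$ is small enough, and $|I_E(f)|\lesssim\|\psi_0\|_{M^1}$ uniformly in $E$ and $x$. If $P_{E_n}\to1$ strongly, then
\[
\lim_{n\to\infty}I_{E_n}(f)=\lim_{\theta\downarrow0}\psi_\theta(t,x),
\]
where both limits exist locally uniformly in $x$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \textit{Bounds uniform in $\theta$.} Let $z=y+i\eta\in\Sigma$. We have $|e^{-\theta z^2}|\le3e^{-\theta|y|^2}$, and the derivatives of $e^{-\theta z^2}$ of order $j\le2$ are $O(\lan y\ran^{-j})$ uniformly in $\theta$. Those of $V_0$ are $O(\lan y\ran^{2-j})$. Hence the Hessians of the functions $V_0^\theta$ have a common bound $\Lambda$ on $\Sigma$, and $|\nabla V_0^\theta(x)|\lesssim\lan x\ran$. We fix the corresponding $\tau_0$ and assume $\tau(E)\le\tau_0$.

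Next, $\im V_2^\theta$ is bounded above on $\Sigma$, uniformly in $\theta$. Indeed, $\im V_2(z)\le C'-\frac c2|y|^m$ and $|V_2(z)|\lesssim\lan y\ran^m$, while the argument of $e^{-\theta z^2}$ is at most $2\theta|y|$ in modulus. This proves the assertion in the region $\theta|y|\le c_1$, if $c_1$ is small. In the remaining region $|V_2^\theta(z)|\lesssim\lan y\ran^me^{-c_1|y|}$.

\textbf{Step 2.} \textit{Decomposition of the integrand.} Let $f_\theta$ be the function \eqref{eq-f} for $V^\theta$, so that $f_0=f$, and let $W_\theta$ correspond to $V_0^\theta$. We expand $\exp(-i\int_0^tV_1^\theta(x+\gamma)ds)$ in its power series and insert \eqref{eq-dec-psi} and \eqref{eq-dec-V}. This gives
\[
f_\theta=\int_\Omega f_{\theta,\alpha}\,d\nu(\alpha),\qquad f_{\theta,\alpha}=e^{i(\xi_\alpha,\cdot)}e^{-iW_\theta}a_{\theta,\alpha}.
\]
Here $\Omega$ is the set of all $\alpha=(q,\xi_0,s_1,\xi_1,\dots,s_l,\xi_l)$, with $l\ge0$, $s_j\in[0,t]$ and $q,\xi_j\in\rd$, and
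\begin{align*}
d\nu(\alpha)&=\frac{(-3i)^l}{l!}\,c(q,\xi_0)\,dqd\xi_0\prod_{j=1}^lh_1(\xi_j)\,ds_jd\xi_j,\qquad\xi_\alpha=K_t\xi_0+\sum_{j=1}^lK_{s_j}\xi_j,\\
a_{\theta,\alpha}(\gamma)&=e^{ix\cdot(\xi_0+\dots+\xi_l)}\,g(x+\gamma(t)-q)\,e^{-i\int_0^tV_2^\theta(x+\gamma)ds}\prod_{j=1}^l\frac{b_{\xi_j}^\theta(x+\gamma(s_j))}3.
\end{align*}
The measure $\nu$ has total variation $\|c\|_{L^1}\exp(3t\|h_1\|_{L^1})$. By Step 1,
\[
|a_{\theta,\alpha}(\gamma+i\eta)|\lesssim e^{-|x+\gamma(t)-q|}\qquad\text{for }\|\eta\|_\infty\le1,
\]
uniformly in $\theta,\alpha,x$. Proposition \ref{prop-key} with $k=0$ gives $N_E(e^{i(\xi,\cdot)}f_{\theta,\alpha})\lesssim1$ for all $\xi$. Integrating in $\alpha$, we get
\[
\sup_{\xi\in E}N_E(e^{i(\xi,\cdot)}f_\theta)\lesssim\|\psi_0\|_{M^1},\qquad0\le\theta\le1.
\]
By Lemma \ref{lem-exist}, $I_E(f_\theta)$ exists and satisfies the stated bound. Moreover, $|I_E(f_\theta)-I_E(f)|\le N_E(f_\theta-f)$.

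\textbf{Step 3.} \textit{Uniform approximation.} We have $\partial_\theta f_{\theta,\alpha}=R_{\theta,\alpha}f_{\theta,\alpha}$, where
\[
R_{\theta,\alpha}(\gamma)=i\int_0^t(x+\gamma(s))^2\,(V_0^\theta+V_2^\theta)(x+\gamma(s))\,ds-\sum_{j=1}^l(x+\gamma(s_j))^2.
\]
Fix $R>0$ and let $|x|\le R$. For $\|\eta\|_\infty\le1$ we have
\[
|R_{\theta,\alpha}(\gamma+i\eta)|\le C_R(1+l)(1+\|\gamma\|_\infty)^{m+4},
\]
with $m=0$ if $V_2=0$. Proposition \ref{prop-key} with $k=m+4$ gives $N_E(\partial_\theta f_{\theta,\alpha})\le C_R(\alpha)$, where
\[
C_R(\alpha)=C'_R(1+l)(1+\|\xi_\alpha\|+|q|)^{m+4}.
\]
Consequently,
\[
|I_E(f_\theta)-I_E(f)|\le\int_\Omega\min\{C,\theta\,C_R(\alpha)\}\,d|\nu|(\alpha).
\]
The right-hand side does not depend on $E$ or $x$, and tends to $0$ with $\theta$ by dominated convergence.

For $\theta>0$ we have $V^\theta\in M^1\subset\FM$, so $I_{E_n}(f_\theta)\to\psi_\theta(t,x)$ uniformly in $x$ by Proposition \ref{prop-class}. The uniformity just proved shows that both iterated limits of $I_{E_n}(f_\theta)$ exist, uniformly for $|x|\le R$, and that they agree.
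\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm-suff}
Let $V=V_0+V_1$, where $V_0\in C^2(\rd)$ is real, $\partial^\alpha V_0\in\Sjo(\rd)$ for $|\alpha|=2$, and $V_1\in\Sjo(\rd)$. Let $\psi_0\in M^1(\rd)$ and $t>0$. Then $\psi(t,\cdot)$ is bounded and continuous, and for every $x\in\rd$
\[
f\in\Fr(\cH),\qquad I(f)=\psi(t,x).
\]
More precisely, $I_{E_n}(f)\to\psi(t,x)$ boundedly and locally uniformly in $x$, for every sequence $(E_n)$, increasing or not, such that $P_{E_n}\to1$ strongly.
\end{theorem}

\begin{proof}
The Gaussian mollification $e^{\Delta}V_0$ is entire and real on $\rd$. Its Hessian is bounded on $\Sigma$, because that of $V_0$ is bounded on $\rd$. The difference
\[
V_0-e^\Delta V_0=-\int_0^1e^{s\Delta}\Delta V_0\,ds
\]
belongs to $L^1*\Sjo\subset\Sjo$. Hence Proposition \ref{prop-limit} applies with $V_2=0$.

It remains to identify the limit. The propagators for the potentials $V^\theta$, $0\le\theta\le1$, have norm at most $e^{t\|V_1\|_{L^\infty}}$. Furthermore $V^\theta\vp\to V\vp$ in $L^2$ for $\vp\in\Cc$, which is a core for $-\frac12\Delta+V$. By the Trotter--Kato theorem, $\psi_\theta(t,\cdot)\to\psi(t,\cdot)$ in $L^2$.
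\end{proof}

\begin{example}
The theorem covers $\tanh y_1$, the powers $\pm\lan y\ran^p$ with $0<p<2$, and the double well $(\lan y\ran-2)^2$. None of these is a quadratic polynomial plus an element of $\FM$. It also covers systems of particles with pair interactions of these types. The admissible approximations include truncated Fourier series, polynomials of increasing degree, and polygonal paths with mesh tending to zero.
\end{example}

\section{Necessity of the growth condition}\label{sec-nec}

In this section $V\colon\rd\to\bR$ and $\psi_0\colon\rd\to\bC$ are Borel functions, and $t,x$ are fixed. A unit vector $\omega\in\rd$ is called \textit{regular} if $V$ is continuous on the line $x+\bR\omega$. We denote by $\Hc$ the dense subspace of $\cH$ formed by the paths that vanish near $s=0$.

\subsection{Short excursions}
For $\kappa>0$ and a real continuous function $w$ on $\bR$, set
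\[
J(\kappa,w)\coloneqq\Big(\frac\kappa{2\pi i}\Big)^{1/2}\int_\bR^oe^{\frac i2\kappa r^2-iw(r)}dr,
\]
whenever this exists. For $R>0$ we have the scaling relation
\begin{equation}\label{eq-scale}
J(\kappa,w)=J\big(\kappa R^2,w(R\,\cdot)\big).
\end{equation}
Let $\sigma$ be the probability density on $\bR$ proportional to $(1-h^2)_+^{3/4}$. The exponent is chosen so that
\[
\sigma'\in L^2(\bR),\qquad\kappa_*\coloneqq4\int_{-1}^1\frac{dh}{\sigma(h)}\in[1,\infty).
\]
For a regular $\omega$ we consider the even continuous function
\begin{equation}\label{eq-w}
w_\omega(r)\coloneqq\int_{-1}^1\big(V(x+rh\omega)-V(x)\big)\sigma(h)\,dh.
\end{equation}

\begin{lemma}\label{lem-exc}
Let $\omega$ be regular, let $O\subset(0,t)$ be a closed interval of length $\ell>0$, and let $\kappa\ge\kappa_*/\ell$. There is $e\in\Hc$, supported in $O$, such that
\begin{equation}\label{eq-fact}
I_{E\oplus\bR e}(f)=I_E(f)\,J(\kappa,\ell w_\omega)
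\end{equation}
for every $E$ whose elements vanish on $O$. Precisely, if $I_{E\oplus\bR e}(f)$ and $I_E(f)$ exist and the latter is not zero, then $J(\kappa,\ell w_\omega)$ exists and \eqref{eq-fact} holds.
\end{lemma}

\begin{proof}
Given $0<\alpha<1$, let $e_0$ be the scalar path that goes up from $0$ to $1$, down to $-1$, and up to $0$. Its speed at height $h$ is $1/(\alpha\ell\sigma(h))$ when going up, and $1/((1-\alpha)\ell\sigma(h))$ when going down. Its duration is $\ell$, its occupation measure is $\ell\sigma(h)dh$, and
\[
\int|\dot e_0|^2ds=\Big(\frac1\alpha+\frac1{1-\alpha}\Big)\frac{\kappa_*}{4\ell}.
\]
Choose $\alpha$ so that this equals $\kappa$. Let $e$ be the path $e_0\omega$, run during $O$ and extended by zero.

Then $e\perp E$, $\|e\|^2=\kappa$ and $f(\gamma+re)=f(\gamma)e^{-i\ell w_\omega(r)}$ for $\gamma\in E$. With cutoffs of the form $\vp_1(\veps\gamma)\vp_2(\veps r)$, the regularized integral over $E\oplus\bR e$ is the product of those defining $I_E(f)$ and $J(\kappa,\ell w_\omega)$. The claim follows as $\veps\downarrow0$.
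\end{proof}

An excursion can be repeated about $1/\ell$ times. This turns the qualitative Definition \ref{def-fr} into an estimate.

\begin{lemma}\label{lem-rigid}
Suppose that $f\in\Fr(\cH)$ and $I(f)\ne0$. There is $\delta\in(0,1]$ such that, for all regular $\omega$, $0<\ell\le\delta$ and $\kappa\ge\kappa_*/\ell$, the integral $J(\kappa,\ell w_\omega)$ exists and
\[
|J(\kappa,\ell w_\omega)-1|\le\ell/\delta.
\]
\end{lemma}

\begin{proof}
Call $E$ good if $I_E(f)$ exists and $|I_E(f)-I(f)|\le|I(f)|/10$. There is a finite dimensional $E_0\subset\Hc$ such that every $E$ with $E_0\subset E\subset\Hc$ is good. Otherwise, given a dense sequence $(u_n)$ in $\Hc$, we could choose inductively $E_n\subset\Hc$ containing $E_{n-1}+\bR u_n$ and not good. This exhaustion would contradict Definition \ref{def-fr}.

Choose $\delta\le1$, with $2\delta<t$, such that the elements of $E_0$ vanish on $[0,2\delta]$. Let $N=\lfloor\delta/\ell\rfloor$, and apply Lemma \ref{lem-exc} successively on $N$ non-overlapping subintervals of $[\delta,2\delta]$ of length $\ell$. All the resulting spaces are good. Hence $J=J(\kappa,\ell w_\omega)$ exists, and the numbers $I_{E_0}(f)J^j$, $0\le j\le N$, lie within $|I(f)|/10$ of $I(f)$. It follows that $|J^j-1|\le2/9$ for $j\le N$, and so
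\[
|J-1|=\frac{|J^N-1|}{|1+J+\dots+J^{N-1}|}\le\frac2{7N}\le\frac\ell\delta.\qedhere
\]
\end{proof}

\subsection{A winding number inequality}
We now show that $J(\kappa,w)$ cannot stay close to $1$ if $w$ increases too fast. We need a fact about point values of distributions, which goes back to {\L}ojasiewicz \cite{loj}. A proof is given in Appendix \ref{app}. We write $\Theta_\veps=\veps^{-1}\Theta(\cdot/\veps)$.

\begin{lemma}\label{lem-loj}
Let $u$ be the distributional second derivative of a continuous function on an open interval $O$. Suppose that $\Theta_\veps*u(\kappa)\to j(\kappa)$ as $\veps\downarrow0$, for all $\kappa\in O$ and all $\Theta\in\Cc(\bR)$ with integral $1$. If $|j|\le B$ for a continuous function $B$, then $u$ is a function and $|u|\le B$ almost everywhere.
\end{lemma}

\begin{lemma}\label{lem-wind}
There are absolute constants $C,N$ with the following property. Let $0<a<1$, $\kappa_0\ge1$ and $0<\beta\le1$. Let $w$ be real, even and continuous, with $w'\in L^2(a,1)$. Suppose that $J(\kappa,w)$ exists and $|J(\kappa,w)-1|\le\beta$ for all $\kappa\ge\kappa_0$. Then, for every real smooth $\chi$ supported in $[a,1]$,
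\[
\int\chi^2w'\,dr\le Ca^{-N}\|\chi\|_{C^4}^2\big(\kappa_0+\beta\|w'\|_{L^2(a,1)}\big).
\]
\end{lemma}

\begin{proof}
We use the variable $\rho=r^2/2$, $r>0$, and the convention $\hat h(\kappa)=\int e^{i\kappa\rho}h(\rho)d\rho$. Define
\[
h(\rho)=\frac{e^{-iw(r)}-1}r,\qquad\chi_0(\rho)=\chi(r),\qquad\chi_1(\rho)=r\chi(r),
\]
all extended by zero to $\rho\le0$, and
\[
G(\rho)=\chi(r)e^{-iw(r)}=\chi_0(\rho)+\chi_1(\rho)h(\rho).
\]
Let $X=a^{-N_0}\|\chi\|_{C^4}$, with $N_0$ a sufficiently large absolute constant. Then
\begin{gather*}
|\hat\chi_0(\kappa)|+|\hat\chi_1(\kappa)|+|\hat\chi_1'(\kappa)|\lesssim X\lan\kappa\ran^{-4},\\
\|G\|_{L^2}\lesssim X,\qquad\|G'\|_{L^2}\lesssim X(1+\|w'\|_{L^2(a,1)}).
\end{gather*}

Since $|h|\le2(2\rho)^{-1/2}$, the distribution $\hat h$ lies in $L^\infty+H^{-1}$ with an absolute bound. In particular it is the second derivative of a continuous function. If $\vp\in\cS(\bR)$ and $\vp(0)=1$, then $\vp(r^2/2)$ is an admissible cutoff in the definition of $J$. As $w$ is even and $J(\kappa,0)=1$, we have for $\kappa\ge\kappa_0$
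\[
\lim_{\veps\downarrow0}\int e^{i\kappa\rho}h(\rho)\vp(\veps\rho)\,d\rho=\frac12\Big(\frac{2\pi i}\kappa\Big)^{1/2}\big(J(\kappa,w)-1\big).
\]
The mollifications $\Theta_\veps*\hat h(\kappa)$ are integrals of this form. By Lemma \ref{lem-loj}, $\hat h$ is a function on $(\kappa_0,\infty)$, and $|\hat h(\kappa)|\le2\beta\kappa^{-1/2}$ there.

Let $\kappa\ge4\kappa_0$. Up to a constant, $\widehat{\chi_1h}(\kappa)$ is the action of $\hat h$ on the test function $\kappa'\mapsto\hat\chi_1(\kappa-\kappa')$. Using a fixed smooth partition of unity in the variable $\kappa'/\kappa$, split this test function into a part supported in $\kappa'\ge\kappa/3$ and a part supported in $\kappa'\le\kappa/2$. The first contributes $O(X\beta\kappa^{-1/2})$. The second has norm $O(X\kappa^{-3})$ in $L^1\cap H^1$. Therefore
\begin{equation}\label{eq-Ghat}
|\hat G(\kappa)|\lesssim X(\beta\kappa^{-1/2}+\kappa^{-3}),\qquad\kappa\ge4\kappa_0.
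\end{equation}

On the other hand, Plancherel's theorem gives
\[
\int\chi^2w'\,dr=\int iG'\,\overline G\,d\rho=\frac1{2\pi}\int_\bR\kappa\,|\hat G(\kappa)|^2d\kappa.
\]
Let $\kappa_1>0$. The region $\kappa\le4\kappa_0$ contributes at most $4\kappa_0\|G\|_{L^2}^2$. The region $4\kappa_0\le\kappa\le\kappa_1$ contributes $O(X^2(\beta^2\kappa_1+1))$, by \eqref{eq-Ghat}. The remaining region contributes at most $\kappa_1^{-1}\|G'\|_{L^2}^2$. The choice $\kappa_1=(1+\|w'\|_{L^2(a,1)})/\beta$ proves the claim.
\end{proof}

We apply this to the functions \eqref{eq-w}. For a regular $\omega$, which we omit from the notation, set
\[
v(y)=V(x+y\omega)+V(x-y\omega)-2V(x),\qquad M(R)=\int_0^R|v(y)|\,dy,
\]
and $w_R(r)=w_\omega(Rr)$. For $0<r\le1$ we have
\begin{equation}\label{eq-wR}
w_R(r)=\frac1r\int_0^1v(Ry)\,\sigma(y/r)\,dy.
\end{equation}

\begin{proposition}\label{prop-nec}
Suppose that $f\in\Fr(\cH)$ and $I(f)\ne0$. There are $\delta,C,N>0$ such that
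\begin{equation}\label{eq-nec}
\int\chi^2w_R'\,dr\le Ca^{-N}\|\chi\|_{C^4}^2\Big(\frac{R^2}{\ell^2}+\ell\,\frac{M(R)}R\Big)
\end{equation}
for all regular $\omega$, $R\ge1$, $0<\ell\le\delta$, $0<a<1$, and real smooth $\chi$ supported in $[a,1]$.
\end{proposition}

\begin{proof}
For $y>0$, the derivative of $r\mapsto r^{-1}\sigma(y/r)$ is $-r^{-2}\sigma(y/r)-yr^{-3}\sigma'(y/r)$. Its norm in $L^2(a,1)$ is $O(a^{-2})$, uniformly in $y$, because the substitution $h=y/r$ gives
\[
\int_a^1y^2r^{-6}\sigma'(y/r)^2dr\le a^{-3}\int_0^1h\,\sigma'(h)^2dh.
\]
By \eqref{eq-wR} and Minkowski's inequality, $\|w_R'\|_{L^2(a,1)}\lesssim a^{-2}M(R)/R$. In view of Lemma \ref{lem-rigid} and \eqref{eq-scale}, Lemma \ref{lem-wind} applies to $\ell w_R$ with $\kappa_0=\kappa_*R^2/\ell$ and $\beta=\ell/\delta$. Dividing the resulting inequality by $\ell$ gives \eqref{eq-nec}.
\end{proof}

\subsection{Characterization of the admissible growth}

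\begin{theorem}\label{thm-nec}
Let $V$ be real and continuous, with $V(y)\ge-A\lan y\ran^2$ for some $A>0$. Suppose that $f\in\Fr(\cH)$ and $I(f)\ne0$ for some $t>0$, $x\in\rd$ and $\psi_0$. Then there is $C>0$ such that
\[
\int_{-R}^R|V(x+r\omega)|\,dr\le CR^3\qquad\text{for all }R\ge1,\ |\omega|=1.
\]
\end{theorem}

\begin{proof}
Every $\omega$ is regular, and all the constants below are independent of $\omega$. We have $M(1)\le C$ and $v(y)\ge|v(y)|-C(1+y^2)$. By the lower bound on $V$, it suffices to prove that the finite, non-decreasing function
\[
D(R)\coloneqq\sup_{0<r\le R}\frac{M(r)}{(1+r)^3}
\]
is bounded by a constant.

Let $R\ge1$ and $0<a\le1/4$. Choose $\chi$ that increases from $0$ to $1$ on $[a,2a]$, equals $1$ on $[2a,1-a]$, and decreases to $0$ on $[1-a,1]$, with $\|\chi\|_{C^4}\lesssim a^{-4}$. Integration by parts gives
\[
\int\chi^2w_R'\,dr\ge\min_{[1-a,1]}w_R-\max_{[a,2a]}w_R.
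\]
If $1-a\le r\le1$ and $0\le y\le1-2a$, then $y/r\le1-a$ and $\sigma(y/r)\ge ca$. Hence \eqref{eq-wR} yields
\[
\min_{[1-a,1]}w_R\ge ca\,\frac{M((1-2a)R)}R-CR^2.
\]
Since $M(2aR)\le M(1)+(4aR)^3D(R)$, we also have
\[
\max_{[a,2a]}w_R\le C\,\frac{M(2aR)}{aR}\le Ca^{-1}+Ca^2R^2D(R).
\]
We insert these bounds and $M(R)\le8R^3D(R)$ in \eqref{eq-nec}, and divide by $aR^2$. For some constants $C_1,N_1$ we get
\[
\frac{M((1-2a)R)}{(1+(1-2a)R)^3}\le C_1a^{-N_1}\ell^{-2}+C_1\big(a^{-N_1}\ell+a\big)D(R).
\]
Fix $a_0>0$ with $a_0\le\min(1/4,\delta)$ and $C_1a_0\le1/4$. For $a\le a_0$ choose $\ell=a_0a^{N_1}$. The right-hand side is then at most $\frac12D(R)+Ca^{-3N_1}$. For $R\le1$ the left-hand side is at most $M(1)$. Taking the supremum over smaller radii, we conclude that
\[
D((1-2a)R)\le\tfrac12D(R)+Ca^{-3N_1},\qquad R>0,\quad0<a\le a_0.
\]

We finish with a standard iteration. Given $R>0$, let $a_j=a_0j^{-2}$, $r_0=R$ and $r_j=r_{j-1}/(1-2a_j)$ for $j\ge1$. The sequence $(r_j)$ has a finite limit $r_\infty$, and
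\[
D(R)\le2^{-k}D(r_\infty)+C\sum_{j=1}^k2^{1-j}a_j^{-3N_1}.
\]
Letting $k\to\infty$ gives a bound independent of $R$ and $\omega$.
\end{proof}

\begin{corollary}\label{cor-iff}
Let $V$ be either a real polynomial bounded below, or a smooth positive function with $|\partial^\alpha V(y)|\le C_\alpha\lan y\ran^{-|\alpha|}V(y)$ for all $\alpha$. The following are equivalent:
\begin{enumerate}
\item $V(y)=O(\lan y\ran^2)$.
\item Feynman's formula \eqref{eq-feyn} holds for all $t>0$, $x\in\rd$ and $\psi_0\in M^1(\rd)$.
\item For some $t>0$, $x\in\rd$ and $\psi_0$, we have $f\in\Fr(\cH)$ and $I(f)\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If (1) holds, the second derivatives of $V$ lie in $\Cb\subset\Sjo$, and (2) follows from Theorem \ref{thm-suff}. Since the propagator is unitary, (2) implies (3).

If (3) holds we apply Theorem \ref{thm-nec}. A polynomial of degree greater than two violates its conclusion in any direction where the leading part does not vanish. In the second case $|\nabla\log V|\lesssim\lan y\ran^{-1}$. Hence $V(x+R\omega)\lesssim V(x+r\omega)$ for $R/2\le r\le R$ and $R$ large, and (1) follows by averaging in $r$.
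\end{proof}

For instance, the formula holds for $V(y)=\lan y\ran^2\log^\veps(2+|y|^2)$ if and only if $\veps\le0$.

\subsection{The Coulomb potential}
The uniformity of \eqref{eq-nec} with respect to $\omega$ also excludes singularities, of either sign.

\begin{theorem}\label{thm-coul}
Let $d\ge2$ and $V(y)=Z/|y|$, with $Z\in\bR\setminus\{0\}$ and any value at the origin. For all $t>0$, $x\ne0$ and $\psi_0$, either $f\notin\Fr(\cH)$ or $I(f)=0$. Thus \eqref{eq-feyn} fails at every $x\neq0$ where $\psi(t,x)\ne0$.
\end{theorem}

\begin{proof}
Suppose that $f\in\Fr(\cH)$ and $I(f)\neq0$. Fix $R=1+4|x|$, and let $\omega\to-x/|x|$ through directions not parallel to $x$. These directions are regular. The functions $v$ stay bounded on $[0,R]$ outside any neighbourhood of $|x|$, they have the sign of $Z$ near $|x|$, and $M(R)\to\infty$ by Fatou's lemma. Hence $v/M(R)$ converges weakly on $[0,R]$ to $\sgn Z$ times the unit mass at $|x|$. By \eqref{eq-wR},
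\[
\frac{w_R(r)}{M(R)}\to w_*(r)\coloneqq\frac{\sgn Z}{Rr}\,\sigma\Big(\frac{|x|}{Rr}\Big),
\]
boundedly on compact subsets of $(0,1]$.

The function $h\sigma(h)$ has positive derivative on $(1/4,\sqrt{2/5})$ and negative derivative on $(\sqrt{2/5},1)$. So, whatever the sign of $Z$, there is a real $\chi\in\Cc(0,1)$ with $\int\chi^2w_*'\,dr>0$. Divide \eqref{eq-nec} by $M(R)$, integrate by parts, and pass to the limit. We obtain $\int\chi^2w_*'\,dr\le C_\chi\ell$ for every $\ell\in(0,\delta]$, a contradiction.
\end{proof}

\section{Anharmonic oscillators}\label{sec-anh}

\subsection{Dependence on the exhaustion}
In this subsection $\psi_0\in\cS(\rd)$, and $V$ is a real polynomial of degree $m\ge4$ whose leading homogeneous part is positive away from the origin. In particular $m$ is even.

We recall the standard regularization of oscillatory integrals with polynomial phase (cf.\ \cite[Section 7.8]{hor}). Let $\Phi$ be a complex polynomial of degree $m$ on $\bR^n$ with $\im\Phi\ge0$, whose leading part is real and has no zeros on the unit sphere. Then $|\nabla\Phi(y)|\ge c|y|^{m-1}$ for large $|y|$. The operator
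\[
L=(1+|\nabla\Phi|^2)^{-1}\big(1-i\overline{\nabla\Phi}\cdot\nabla\big)
\]
satisfies $Le^{i\Phi}=e^{i\Phi}$, and its coefficients are $O(\lan y\ran^{-1})$ together with all their derivatives. Therefore
\begin{equation}\label{eq-ibp}
\int_{\bR^n}^oe^{i\Phi}a\,dy=\int_{\bR^n}e^{i\Phi}\,({}^tL)^{n+1}a\,dy,\qquad a\in\Cb(\bR^n).
\end{equation}
By dominated convergence, this integral is continuous under convergence of the coefficients of $\Phi$ within the above class, together with convergence of $a$ in $C^\infty$ within a bounded subset of $\Cb$.

The restriction of the action to any $E$ is a phase of this type. Hence \textit{$I_E(f)$ exists for every $E$.}

\begin{lemma}\label{lem-mult}
Let $E\subset\Hc$ and $I_E(f)\ne0$. The numbers $I_{E'}(f)$, with $E\subset E'\subset\Hc$, are dense in $\bC$.
\end{lemma}

\begin{proof}
Fix a unit vector $\omega$ and $\ell>0$. The function $w_\omega$ is an even polynomial with $w_\omega(0)=0$ and leading term $cr^m$, $c>0$. Define $R$ and $\lambda$ by $\ell cR^{m-2}=\kappa$ and $\lambda=\kappa R^2$. By \eqref{eq-scale},
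\[
J(\kappa,\ell w_\omega)=\Big(\frac\lambda{2\pi i}\Big)^{1/2}\int_\bR^oe^{i\lambda\phi_R(y)}dy,\qquad\phi_R(y)=\frac{y^2}2-y^m+p_R(y).
\]
Here $p_R$ is an even polynomial of degree at most $m-2$, with $p_R(0)=0$ and coefficients $O(R^{-2})$.

For large $\kappa$ the phase $\phi_R$ has three critical points. One is the origin, where $\phi_R''\to1$. The other two tend to $\pm m^{-1/(m-2)}$; there $\phi_R''\to2-m$, and their common critical value tends to a positive limit. The method of stationary phase \cite[Section 7.7]{hor}, with integration by parts away from these points, gives
\[
J(\kappa,\ell w_\omega)=1-\frac{2i}{\sqrt{m-2}}\,e^{i\vartheta(\kappa)}+o(1),\qquad\kappa\to\infty,
\]
where $\vartheta$ is continuous and tends to infinity. Thus, for every $\ell$, each point of the circle
\[
S=\{z\in\bC:|z-1|=2/\sqrt{m-2}\}
\]
is a limit of values $J(\kappa,\ell w_\omega)$ with $\kappa\ge\kappa_*/\ell$.

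The radius of $S$ lies in $(0,2)$, so $S$ meets the unit circle at two non-real points $\zeta$ and $\bar\zeta$. Parametrize $S$ by the angle around its centre. The partial derivatives of the product map $S\times S\to\bC$ at $(\zeta,\bar\zeta)$ are $i(1-\bar\zeta)$ and $i(1-\zeta)$, which are linearly independent over $\bR$. Hence $S\cdot S$ contains a neighbourhood of $1$. Every $z\ne0$ is a power of a number close to $1$, and so it is a product of finitely many points of $S$, say $N$.

Choose $\delta<t/2$ such that the elements of $E$ vanish on $[0,2\delta]$. Apply Lemma \ref{lem-exc} successively on the $N$ subintervals of $[\delta,2\delta]$ of length $\ell=\delta/N$, with factors $J$ close to those $N$ points. We obtain spaces $E'$ with $I_{E'}(f)$ arbitrarily close to $zI_E(f)$.
\end{proof}

To iterate this construction we must enlarge $E$ in a prescribed direction while keeping the integral different from zero.

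\begin{lemma}\label{lem-nonzero}
Let $E\subset\Hc$, and let $v\in\Hc$ be a unit vector orthogonal to $E$. Suppose that $G(r)\coloneqq I_E(f(\cdot+rv))$ is not an odd function of $r\in\bR$. Then there are $v'\in\Hc$, arbitrarily close to $v$, with $I_{E+\bR v'}(f)\ne0$.
\end{lemma}

\begin{proof}
For $\im\kappa\ge0$ set
\[
Y(\kappa)=(2\pi i)^{-\dim E/2}\int_{E\times\bR}^oe^{\frac i2\|\gamma\|^2+\frac i2\kappa r^2}f(\gamma+rv)\,d\gamma dr.
\]
This function is continuous, by \eqref{eq-ibp}. We can also integrate by parts in $\gamma$ alone, since the gradient of the phase in $\gamma$ has norm at least $c\|\gamma\|^{m-1}$ for $\|\gamma\|\ge C\lan r\ran$. It follows that $G$ is continuous, and that the regularized integrals defining $G(r)$ are bounded by a polynomial in $r$, uniformly in $\veps\le1$. Using product cutoffs we get
\[
Y(\kappa)=\int_0^\infty e^{\frac i2\kappa r^2}\big(G(r)+G(-r)\big)\,dr,\qquad\im\kappa>0.
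\]
So $Y$ is holomorphic in the upper half-plane. It is not identically zero, by uniqueness for the Laplace transform. By the reflection principle it cannot vanish on a real interval. Hence $Y(\kappa)\ne0$ for $\kappa=1+\lambda^2$, with $\lambda>0$ as small as we wish.

Let $(o_j)$ be an orthonormal sequence in $\Hc$, orthogonal to $E$ and $v$. It converges weakly to zero, so $\|o_j\|_\infty\to0$. The paths $v_j=v+\lambda o_j$ are orthogonal to $E$, satisfy $\|v_j\|^2=\kappa$, and converge uniformly to $v$. By the continuity of \eqref{eq-ibp},
\[
I_{E\oplus\bR v_j}(f)\to\Big(\frac\kappa{2\pi i}\Big)^{1/2}Y(\kappa)\ne0.
\]
Since $\|v_j-v\|=\lambda$, we may take $v'=v_j$ with $j$ large.
\end{proof}

\begin{theorem}\label{thm-any}
Let $V$ be a real polynomial of degree $m\ge4$ whose leading part is positive away from the origin. Let $\psi_0\in\cS(\rd)\setminus\{0\}$, $t>0$ and $x\in\rd$.
\begin{enumerate}
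\item If $V(x+\cdot)$ is even and $\psi_0(x+\cdot)$ is odd, then $I_E(f)=0$ for every $E$.
\item In all other cases, for every sequence $(z_n)$ in $\bC$ there is an exhaustion $(E_n)$ such that $I_{E_n}(f)-z_n\to0$. In particular, $f\notin\Fr(\cH)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In case (1) the function $f$ is odd, and the claim follows by using even cutoffs.

Conversely, suppose that $f$ is odd, and choose $y$ with $\psi_0(x+y)\ne0$. Then $\int_0^t(V(x+\gamma)-V(x-\gamma))ds$ is constant modulo $2\pi$, hence constant, on the affine space $\{\gamma(t)=y\}$. Testing on paths that stay at a given point for almost all the time, we see that the odd function $V(x+\cdot)-V(x-\cdot)$ is constant, hence zero. It follows that $\psi_0(x+\cdot)$ is odd. So in case (2) the function $f$ is not odd.

Since $f$ is continuous, there is then a unit vector $v\in\Hc$ such that $r\mapsto f(rv)$ is not odd. Lemma \ref{lem-nonzero} with $E=\{0\}$ provides $E_0\subset\Hc$ with $I_{E_0}(f)\ne0$.

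Let $(u_n)$ be a dense sequence in $\Hc$, and suppose that $E_{n-1}\subset\Hc$ satisfies $I_{E_{n-1}}(f)\ne0$. There is $E'$ with
\[
E_{n-1}\subset E'\subset\Hc,\qquad\operatorname{dist}(u_n,E')\le1/n,\qquad I_{E'}(f)\ne0.
\]
This is clear if $u_n\in E_{n-1}$. Otherwise apply Lemma \ref{lem-nonzero} to the normalized component of $u_n$ orthogonal to $E_{n-1}$, noting that $G(0)\ne0$. By Lemma \ref{lem-mult} there is $E_n$, with $E'\subset E_n\subset\Hc$, such that $I_{E_n}(f)\ne0$ and $|I_{E_n}(f)-z_n|\le1/n$. The sequence $(E_n)$ is the required exhaustion.
\end{proof}

\subsection{Recovering the solution --- the order of the limits}\label{sec-damp}
In Definition \ref{def-fr} the cutoff is removed first, and the dimension tends to infinity afterwards. We finally show that the opposite order gives the correct answer, for cutoffs that are local in time. Let $U\ge0$ be a polynomial of degree $m\ge\max(2,\deg V)$ whose leading part is positive away from the origin, for instance a large even power of $|y|$. Set
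\[
f^{(\veps)}(\gamma)\coloneqq f(\gamma)\exp\Big(-\veps\int_0^tU(x+\gamma(s))ds\Big),\qquad\veps>0.
\]
The integrals $I_E(f^{(\veps)})$ are absolutely convergent.

\begin{theorem}\label{thm-damp}
Let $V$ be a real polynomial bounded below, and let $U$ be as above. Let $\psi_0\in M^1(\rd)$ and $t>0$. Then $f^{(\veps)}\in\Fr(\cH)$ for all $\veps>0$ and $x\in\rd$, and
\[
\psi(t,x)=\lim_{\veps\downarrow0}\widetilde{\int_\cH}e^{\frac i2\|\gamma\|^2}f^{(\veps)}(\gamma)\,d\gamma
\]
in $L^2(\rd)$. If $\psi_0\in\cS(\rd)$, the convergence is also locally uniform in $x$.
\end{theorem}

\begin{proof}
Let $H_\veps$ be the closure of $-\frac12\Delta+V-i\veps U$ on $\Cc(\rd)$. The operator $-iH_\veps$ is dissipative. To see that it generates a contraction semigroup, we check that $1+iH_\veps$ has dense range.

If $u\in L^2$ is orthogonal to the range, then $u$ is smooth and $(-\frac12\Delta+V+i\veps U+i)u=0$. Multiply this equation by $\chi_R^2\bar u$ and integrate, where $\chi_R=\chi(\cdot/R)$ and $\chi\in\Cc$ is real, with $\chi(0)=1$. The real part gives
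\[
\|\nabla(\chi_Ru)\|_{L^2}^2+2\int V\chi_R^2|u|^2dy=\|u\nabla\chi_R\|_{L^2}^2,
\]
so $\|\nabla(\chi_Ru)\|_{L^2}$ stays bounded as $R\to\infty$. The imaginary part gives
\[
\|\chi_Ru\|_{L^2}^2\le\|u\nabla\chi_R\|_{L^2}\|\nabla(\chi_Ru)\|_{L^2}\to0.
\]
Hence $u=0$, as required.

Now apply Proposition \ref{prop-limit} with $V_0=V_1=0$ and $V_2=V-i\veps U$. Since $\im V_2^\theta\le0$ on $\rd$, the corresponding propagators are contractions. The Trotter--Kato theorem identifies the limit in $\theta$, and we obtain
\[
f^{(\veps)}\in\Fr(\cH),\qquad I(f^{(\veps)})=(e^{-itH_\veps}\psi_0)(x).
\]
A second application of the same theorem gives $e^{-itH_\veps}\psi_0\to\psi(t,\cdot)$ in $L^2$ as $\veps\downarrow0$.

If $\psi_0\in\cS$, then $\|H_\veps^ke^{-itH_\veps}\psi_0\|_{L^2}\le\|H_\veps^k\psi_0\|_{L^2}$ is bounded for $\veps\le1$, for each $k$. By interior elliptic estimates, the functions $e^{-itH_\veps}\psi_0$ are bounded in every local Sobolev space. The convergence is therefore locally uniform.
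\end{proof}

\appendix
\section{Proof of Lemma \ref{lem-loj}}\label{app}

The argument is Schwarz's, from the uniqueness theory of trigonometric series. Fix $\alpha\in\bC$ with $|\alpha|=1$, and $b>0$. Let $Y$ be a real continuous function on $O$ with
\[
Y''=B+b-\re(\alpha u).
\]
Let $k\in\Cc(\bR)$ be even and non-negative, with integral $1$. The moments of order $0$ and $1$ of $k-k_{1/2}$ vanish. Hence $k-k_{1/2}=\Theta''$ for a real $\Theta\in\Cc(\bR)$, and $\int\Theta=\frac38\int y^2k(y)dy>0$.

Fix $\kappa\in O$. By hypothesis, for all sufficiently small $\veps$,
\[
(k_\veps-k_{\veps/2})*Y(\kappa)=\veps^2\,\Theta_\veps*Y''(\kappa)>0.
\]
Summing over the scales $2^{-j}\veps$, $j\ge0$, and using the continuity of $Y$, we get $k_\veps*Y(\kappa)>Y(\kappa)$ for all small $\veps$. This inequality is unchanged if an affine function is added to $Y$. So no such sum has a local maximum, and $Y$ is convex.

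Letting $b\downarrow0$, we find that $B-\re(\alpha u)$ is a non-negative measure for every $\alpha$. The choices $\alpha=\pm1,\pm i$ show that $u$ is a locally bounded function. A countable dense set of $\alpha$ then gives $|u|\le B$ almost everywhere. \qed

\end{document}
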